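\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\corr}{\mathrm{Corr}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vX}{\bm{X}}
\newcommand{\vS}{\bm{S}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pearson-Correlation-based Bell Inequalities\\
for Arbitrary Graphs and Their Exact Bounds on Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bell inequalities based on Pearson correlation coefficients (PCCs) were
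  proposed by Pozsgay \textit{et al.}\ [Phys.\ Rev.\ A, 2017]. Their
  conjecture that the PCC-based CHSH expression of binary random variables is
  at most $5/2$ was proven by Huang and Vontobel [ISIT, 2021].

  In this paper we show that this bound is one case of a general inequality.
  If a linear combination of two-variable correlators has classical bound $L$
  and algebraic bound $W$, then its PCC-based version is at most $(3L+W)/4$,
  for any number of binary variables and any real coefficients. The constants
  are optimal. In particular, the $n$-cycle expression has the exact bound
  $n-3/2$, and we find all its maximizers.

  For cycles we also determine the exact bound, in closed form, for every
  choice of real coefficients. This gives the closed convex hull of the
  classical PCC vectors, in the CHSH setup among others, and it identifies
  the inequalities that a two-qubit system can violate.
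\end{abstract}

\section{Introduction}

A basic question about a graphical model is which collections of marginals
come from a joint probability mass function (PMF), see,
e.g.,~\cite{Wainwright2008}. The marginals of a factor graph for a quantum
system~\cite{Loeliger2017} need not come from any joint PMF, and Bell
inequalities are the standard way of certifying this. The best known one is the
Clauser--Horne--Shimony--Holt (CHSH) inequality~\cite{CHSH1969}.

In statistics, the dependence of two random variables is commonly summarized by
their Pearson correlation coefficient (PCC). One would therefore like to know
which constraints a joint PMF imposes on the PCCs alone. We begin by comparing
this problem with its linear counterpart.

\section{Linear vs.\ PCC-based Bell Inequalities}

Let $\set{K}$ be the edge set of a simple graph on $\{1,\ldots,n\}$ and let
$\vc=(c_{i,j})_{\{i,j\}\in\set{K}}$ be a real vector. We label binary outcomes
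by $\pm1$; using the labels $0,1$ throughout gives the same PCCs.

\begin{definition}
  A random vector $\vX=(X_1,\ldots,X_n)$ with values in $\{\pm1\}^n$ is called
  admissible if no $X_i$ is almost surely constant.\footnote{In
  \cite{Pozsgay2017}, a PCC involving a constant variable is set to zero. This
  does not change any bound below, since such a variable can be replaced by an
  independent uniform one.} We define
  \begin{align*}
    W(\vc) &:= \sum_{\{i,j\}\in\set{K}} |c_{i,j}|, \\
    L(\vc) &:= \max_{\bm{s}\in\{\pm1\}^n}
               \sum_{\{i,j\}\in\set{K}} c_{i,j}\, s_i s_j, \\
    P(\vc) &:= \sup_{\vX \text{ admissible}}\
               \sum_{\{i,j\}\in\set{K}} c_{i,j}\, \corr(X_i,X_j).
  \end{align*}
\end{definition}

First, consider the linear expression $\sum c_{i,j}\E[X_iX_j]$. It is maximized
by a deterministic $\vX$, and so its classical bound is $L(\vc)$. For a cycle
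of length $n$ with coefficients $\pm1$, an odd number of them negative, one has
$L(\vc)=n-2$. These are the $n$-cycle inequalities~\cite{Araujo2013}, which
include the CHSH inequality ($n=4$) and the chained
inequalities~\cite{Braunstein1990} ($n$ even).

Second, consider the PCC-based expression. If every $X_i$ is uniform, it equals
the linear one, and the attainable PCCs form an affine image of the cut
polytope~\cite{Huber2017}. For general marginals the problem is nonlinear, and
biased variables can do better than $L(\vc)$. The closest earlier results are
the following.
\begin{itemize}
\item Chaganty and Joe~\cite{Chaganty2006} studied which mean vectors and
  correlation matrices of binary variables are compatible. They gave
  correlation matrices that are compatible with no mean vector.

\item Pozsgay \textit{et al.}~\cite{Pozsgay2017} found numerically that
  $P(\vc)=5/2$ for the CHSH coefficients, and listed eight distributions that
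  reach this value. They showed that ternary variables reach the quantum bound
  $2\sqrt2$, so the restriction to binary variables is essential. They also
  suggested forming PCC-based versions of other Bell inequalities.

\item Huang and Vontobel~\cite{Huang2021} proved the bound $5/2$. Their proof
  optimizes over the marginals that satisfy the linear CHSH inequality.
\end{itemize}
We are not aware of an extension of the last result to unequal coefficients,
longer cycles, or general graphs.

\section{Contributions}

Our results are as follows.
\begin{itemize}
\item For every graph and every $\vc$, we prove
  $P(\vc)\le\frac34L(\vc)+\frac14W(\vc)$, with optimal constants
  (Theorem~\ref{thm:general}). The theorem of~\cite{Huang2021} is the CHSH
  case, where $L(\vc)=2$ and $W(\vc)=4$.

\item We deduce that the PCC-based $n$-cycle bound is $n-3/2$ and that it is
  attained by exactly $2\binom n3$ joint PMFs (Corollary~\ref{cor:chain}).
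  For $n=4$, the list in~\cite{Pozsgay2017} is therefore complete.

\item For every cycle and every $\vc$, we compute $P(\vc)$ exactly
  (Theorem~\ref{thm:cycle}). This yields all valid inequalities that are
  linear in the PCCs along a cycle (Corollary~\ref{cor:hull}).

\item For even cycles, we determine which of these inequalities can be violated
  by a two-qubit system (Proposition~\ref{prop:quantum}).
\end{itemize}
The two theorems have independent proofs, and neither uses the result
of~\cite{Huang2021}.

Section~\ref{sec:classical} treats the classical setup, with arbitrary graphs
in Section~\ref{sec:general} and cycles in Sections~\ref{sec:unit}
and~\ref{sec:weighted}. Section~\ref{sec:quantum} treats the two-qubit system.

\subsection{Basic Notations and Definitions}

We write $[\,\cdot\,]$ for the indicator of a statement or an event. Equalities
and inequalities between random variables, as well as disjointness of events,
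are meant almost surely. For a non-constant $X$, we let $\hat X$ be
$X-\E[X]$ divided by its standard deviation, so that
$\corr(X,Y)=\E[\hat X\hat Y]$. For $0<p<1$, we set
$h(p):=\sqrt{p/(1-p)}$.

\section{Standard Normal Factor Graphs (S-NFGs)}\label{sec:classical}

The classical model is the S-NFG with one non-negative local function and $n$
binary half edges. It can induce every PMF on $\{\pm1\}^n$; for $n=4$ it is the
S-NFG $\mathsf{N}_3$ of~\cite{Huang2021}. We start with a single pairwise
marginal.

For non-constant $X,Y\in\{\pm1\}$, let $u$, $v$, $x$, and $y$ be the
probabilities that $(X,Y)$ equals $(+1,+1)$, $(-1,-1)$, $(+1,-1)$, and
$(-1,+1)$, respectively. Each of them is less than one, and
\begin{align}
  \corr(X,Y) &= (uv-xy)/R, \label{eq:pcc}\\
  R &:= \sqrt{(u+x)(v+y)(u+y)(v+x)}. \nonumber
\end{align}
In particular, if $\{X=1\}$ and $\{Y=1\}$ are disjoint events with
probabilities $p$ and $p'$, then
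\begin{align}
  \corr(X,Y) = -h(p)\,h(p'). \label{eq:disjoint}
\end{align}

\begin{proposition}\label{prop:pair}
  It holds that $2\,\corr(X,Y)\le\Phi$, where
  \begin{align*}
    \Phi := \frac{u}{1-v}+\frac{v}{1-u}-\frac{xy}{1-x}-\frac{xy}{1-y}.
  \end{align*}
  If equality holds, then $X=Y$, or else $xy=0$ and $u=v<1/2$.
\end{proposition}
\begin{proof}
  We have $(u+x)(u+y)=u(1-v)+xy$ and $(v+x)(v+y)=v(1-u)+xy$. Hence
  $R^2\ge uv(1-u)(1-v)$, and the inequality of arithmetic and geometric means
  gives
  \begin{align}
    \frac{2uv}{R}
    \le 2\sqrt{\frac{u}{1-v}\cdot\frac{v}{1-u}}
    \le \frac{u}{1-v}+\frac{v}{1-u}. \label{eq:first}
  \end{align}
  All four factors of $R^2$ lie in $(0,1)$, and the factors $u+y$ and $v+y$ are
  at most $1-x$. Thus $R<1-x$, and likewise $R<1-y$. It follows that
  \begin{align}
    \frac{2xy}{R}\ge\frac{xy}{1-x}+\frac{xy}{1-y}, \label{eq:second}
  \end{align}
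  with equality only if $xy=0$. Subtracting~\eqref{eq:second}
  from~\eqref{eq:first} proves the inequality. Equality in~\eqref{eq:first}
  requires $u(1-u)=v(1-v)$, i.e., $u+v=1$ or $u=v$. Finally, $u+v=1$ means
  $X=Y$.
\end{proof}

\subsection{Properties for Arbitrary Graphs}\label{sec:general}

We now turn $\vX$ into a random sign vector whose linear correlators control
the PCCs of $\vX$.

\begin{definition}\label{def:round}
  Given an admissible $\vX$, we introduce the following random variables.
  \begin{enumerate}
  \item The vectors $\vX^{(0)},\vX^{(1)},\ldots$ are independent copies of
    $\vX$.
  \item The time $T_i:=\min\{t\ge1 \mid X_i^{(t)}\ne X_i^{(0)}\}$ is the first
    time at which coordinate $i$ changes. It is almost surely finite.
  \item The signs $\xi_1,\xi_2,\ldots\in\{\pm1\}$ have mean $1/\sqrt3$ and are
    independent of each other and of the copies.
  \item The vector $\vS$ has the entries $S_i:=X_i^{(0)}\cdot\xi_{T_i}$.
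  \end{enumerate}
\end{definition}

Bounding a relaxation by randomized rounding is a familiar
strategy~\cite{Goemans1995}. The times $T_i$ are a two-sided variant of
Broder's min-wise hashing~\cite{Broder1997}; indeed, the first two terms of
$\Phi$ are Jaccard indices. Mapping hash values to random bits appears
in~\cite{Charikar2002}. What is specific to our problem is the factor
$X_i^{(0)}$ together with the bias $1/\sqrt3$.

\begin{proposition}\label{prop:round}
  For all $i$ and $j$, we have
  \begin{align*}
    \bigl|\,4\,\corr(X_i,X_j)-3\,\E[S_iS_j]\,\bigr|\le1.
  \end{align*}
\end{proposition}
\begin{proof}
  Let $u,v,x,y$, and $\Phi$ refer to the pair $(X_i,X_j)$. Since
  $3\,\E[\xi_s\xi_t]=1+2\,[s=t]$, we have
  \begin{align*}
    3\,\E[S_iS_j]
    =\E\Bigl[X_i^{(0)}X_j^{(0)}\bigl(1+2\,[T_i=T_j]\bigr)\Bigr].
  \end{align*}
  Suppose that the pair equals $(+1,+1)$ in copy $0$. Then $T_i=T_j$ if and
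  only if the first later value of the pair other than $(+1,+1)$ is $(-1,-1)$.
  This has conditional probability $v/(1-u)$. The other three initial values
  are handled in the same way, and so
  \begin{align*}
    3\,\E[S_iS_j] &= u+v-x-y+\frac{2uv}{1-u}+\frac{2uv}{1-v}\\
                  &\quad-\frac{2xy}{1-x}-\frac{2xy}{1-y}.
  \end{align*}
  We substitute $u+v-x-y=2u+2v-1$ and use $u+\frac{uv}{1-v}=\frac{u}{1-v}$ and
  $v+\frac{uv}{1-u}=\frac{v}{1-u}$. By Proposition~\ref{prop:pair},
  \begin{align}
    3\,\E[S_iS_j]=2\Phi-1\ge4\,\corr(X_i,X_j)-1. \label{eq:round}
  \end{align}
  Replacing $X_j$ by $-X_j$ preserves $T_j$ and replaces $S_j$ by $-S_j$.
  Applying~\eqref{eq:round} to $(X_i,-X_j)$ gives the other half of the claim.
\end{proof}

\begin{theorem}\label{thm:general}
  For every graph and every real vector $\vc$,
  \begin{align*}
    L(\vc)\le P(\vc)\le\tfrac34L(\vc)+\tfrac14W(\vc).
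  \end{align*}
\end{theorem}
\begin{proof}
  For the lower bound, let $\vX$ be a maximizer $\bm{s}$ in the definition of
  $L(\vc)$ multiplied by one uniform random sign. For the upper bound,
  Proposition~\ref{prop:round} gives
  \begin{align*}
    4\,c_{i,j}\,\corr(X_i,X_j)\le3\,c_{i,j}\,\E[S_iS_j]+|c_{i,j}|.
  \end{align*}
  We sum over $\set{K}$ and use that $\sum c_{i,j}S_iS_j\le L(\vc)$ for every
  outcome of $\vS$.
\end{proof}

\subsection{Cycles with Unit Coefficients}\label{sec:unit}

From now on, the graph is the cycle of length $n\ge3$. Indices are taken modulo
$n$, edge $i$ joins the vertices $i$ and $i+1$, and its coefficient is $c_i$.
If $\prod_ic_i\ge0$, then $L(\vc)=P(\vc)=W(\vc)$. We therefore concentrate on
the remaining case.

\begin{definition}
  The vector $\vc$ is called frustrated if $\prod_ic_i<0$. In this case, let
  $\gamma_i$ be the sign of $c_i$. For an admissible $\vX$, the signed PCC of
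  edge $i$ is $r_i:=\gamma_i\,\corr(X_i,X_{i+1})$, and the deficit is
  \begin{align*}
    \delta(\vX):=\sum_i|c_i|\,(1-r_i).
  \end{align*}
  An outcome violates edge $i$ if $X_i\ne\gamma_iX_{i+1}$. An edge is called
  rigid if it is violated with probability zero.
\end{definition}

Note that $P(\vc)=W(\vc)-\inf_{\vX}\delta(\vX)$ and that every outcome violates
an odd number of edges. The next example extends the distributions found
in~\cite{Pozsgay2017}, which correspond to $n=4$ and a uniform $\Lambda$.

\begin{example}\label{ex:blocks}
  Let $\vc$ be frustrated and choose three edges $e_1,e_2,e_3$. Deleting them
  splits the cycle into three blocks, where block $k$ is the one not incident
  on $e_k$. Because $\prod_i\gamma_i=-1$, there are exactly two sign vectors
  $(\eps_i)_i$ such that $\gamma_i\eps_i\eps_{i+1}$ equals $-1$ on the chosen
  edges and $+1$ on the others. Let $\Lambda\in\{1,2,3\}$ have the positive PMF
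  $(p_1,p_2,p_3)$, and set
  \begin{align*}
    X_i:=\eps_i\cdot\bigl(2\,[\Lambda=k]-1\bigr)
    \quad\text{for $i$ in block $k$}.
  \end{align*}
  The edges that were not chosen are rigid. By~\eqref{eq:disjoint}, the signed
  PCC of $e_k$ is $h(p_l)h(p_m)$, where $\{k,l,m\}=\{1,2,3\}$.
\end{example}

These three PCCs have a geometric meaning. The equations
$p_k=\cot\theta_l\cot\theta_m$ define a bijection between $(0,\pi/2)^3$ and
$(0,\infty)^3$, with inverse $\cot\theta_k=\sqrt{p_lp_m/p_k}$. By the addition
formula for the cotangent, $p_1+p_2+p_3=1$ is equivalent to
$\theta_1+\theta_2+\theta_3=\pi$. In that case,
$1-p_k=\cos\theta_k/(\sin\theta_l\sin\theta_m)$, so that
$h(p_k)^2=\cos\theta_l\cos\theta_m/\cos\theta_k$ and
\begin{align}
  h(p_l)\,h(p_m)=\cos\theta_k. \label{eq:triangle}
\end{align}
Hence the triples obtained in Example~\ref{ex:blocks} are exactly the cosines
of the angles of acute triangles.

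\begin{corollary}\label{cor:chain}
  If $\vc\in\{\pm1\}^n$ is frustrated, then $P(\vc)=n-3/2$. This value is
  attained precisely by the $2\binom n3$ PMFs of Example~\ref{ex:blocks} with
  uniform $\Lambda$.
\end{corollary}
\begin{proof}
  Theorem~\ref{thm:general} with $L(\vc)=n-2$ and $W(\vc)=n$ gives the upper
  bound. The listed PMFs are distinct, and they have three signed PCCs equal to
  $1/2$ and all others equal to $1$.

  Conversely, let $\vX$ attain the bound. Then both steps in the proof of the
  upper bound of Theorem~\ref{thm:general} are tight. That is, every pair
  $(X_i,\gamma_iX_{i+1})$ gives equality in Proposition~\ref{prop:pair}, and
  $\vS$ almost surely violates exactly one edge. Given the copies in
  Definition~\ref{def:round}, the event $\vS=\vX^{(0)}$ has probability at
  least $2^{-n}$. Hence $\vX$ also almost surely violates exactly one edge.

  On a non-rigid edge, we have $xy=0$ and $u=v<1/2$. The two variables then
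  take their less likely values on disjoint events, each of probability $u$. It
  follows that $p:=\min\{\pr(X_i=1),\pr(X_i=-1)\}$ is preserved along every
  edge, rigid or not, and so does not depend on $i$. Each non-rigid edge is
  violated with probability $1-2p$ and has signed PCC $p/(1-p)$. If there are
  $N$ such edges, then
  \begin{align*}
    N(1-2p)=1,\qquad \frac{N(1-2p)}{1-p}=\delta(\vX)=\frac32.
  \end{align*}
  Thus $p=1/3$ and $N=3$. In each of the three resulting blocks, all variables
  take their less likely values on the same event. These three events are
  pairwise disjoint and have probability $1/3$, so they define a uniform
  $\Lambda$. If $\eps_i$ denotes the less likely value of $X_i$, then the sign
  conditions of Example~\ref{ex:blocks} hold because all $r_i$ are positive.
\end{proof}

Corollary~\ref{cor:chain} shows that Theorem~\ref{thm:general} is sharp. More
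generally, a frustrated unit triangle together with a disjoint edge of
coefficient $t\ge0$ has $W=3+t$, $L=1+t$, and $P=3/2+t=(3L+W)/4$. Hence,
whenever $L/W\ge1/3$, no smaller upper bound can be given in terms of $L$ and
$W$ alone.

\subsection{Cycles with Arbitrary Coefficients}\label{sec:weighted}

For unequal coefficients, Theorem~\ref{thm:general} need not be tight. It turns
out that $W(\vc)-P(\vc)$ depends only on the three smallest of the $|c_i|$.

\begin{definition}
  For a frustrated $\vc$, let $w_1\le\cdots\le w_n$ be the numbers $|c_i|$ in
  non-decreasing order. We define
  \begin{align*}
    \Theta &:= \bigl\{\bm\theta\in[0,\pi/2]^3 \bigm|
                \theta_1+\theta_2+\theta_3=\pi\bigr\},\\
    \tau(\vc) &:= \min_{\bm\theta\in\Theta}\
                \sum_{k=1}^3w_k(1-\cos\theta_k),\\
    D(\vc) &:= \min\{2w_1,\tau(\vc)\}.
  \end{align*}
\end{definition}

\begin{proposition}\label{prop:tau}
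  It holds that $\tau(\vc)=w_1+w_2+w_3-M$, where
  \begin{align*}
    M=\frac12\Bigl(\frac{w_1w_2}{w_3}+\frac{w_1w_3}{w_2}
                   +\frac{w_2w_3}{w_1}\Bigr)
  \end{align*}
  if $w_1^{-2}\le w_2^{-2}+w_3^{-2}$, and $M=\sqrt{w_2^2+w_3^2}$ otherwise.
\end{proposition}
\begin{proof}
  The function $\sum_kw_k\cos\theta_k$ is concave on $\Theta$. A point of
  $\Theta$ therefore maximizes it if there is a $\mu$ with
  $w_k\sin\theta_k\le\mu$ for all $k$, where equality holds whenever
  $\theta_k<\pi/2$.

  In the first case, there is a triangle with sides $1/w_1$, $1/w_2$, $1/w_3$
  and no obtuse angle. Let $\theta_k$ be the angle opposite to the side
  $1/w_k$. The law of sines gives the optimality condition, and the law of
  cosines gives the value $M$. In the second case, take $\theta_1=\pi/2$ and
  $\tan\theta_2=\cot\theta_3=w_3/w_2$. The condition then holds with
  $\mu=(w_2^{-2}+w_3^{-2})^{-1/2}>w_1$, and the value is $\sqrt{w_2^2+w_3^2}$.
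\end{proof}

The next proposition optimizes one variable while its two neighbors stay fixed.
Its proof is a thresholding argument of the Neyman--Pearson type.

\begin{proposition}\label{prop:update}
  Let $A,B,X\in\{\pm1\}$ be non-constant, let $a,b>0$, and set
  $g(Z):=a\,\corr(A,Z)+b\,\corr(B,Z)$. If $g(X)>0$, then there is a
  non-constant
  \begin{align*}
    Z\in\bigl\{A,\ B,\ \min(A,B),\ \max(A,B)\bigr\}
  \end{align*}
  such that $g(Z)\ge g(X)$.
\end{proposition}
\begin{proof}
  Let $F:=a\hat A+b\hat B$ and $\sigma(q):=\sqrt{q(1-q)}$. Since $\E[F]=0$,
  every non-constant $Z\in\{\pm1\}$ satisfies
  \begin{align*}
    g(Z)=\E\bigl[F\cdot[Z=1]\bigr]\big/\sigma\bigl(\pr(Z=1)\bigr).
  \end{align*}
  Set $\lambda:=g(X)$ and $p:=\pr(X=1)$, and let $\ell$ be the tangent line of
  $\sigma$ at $p$. By strict concavity, we have $\ell\ge\sigma$ and $\ell>0$ on
  $[0,1]$. Among all events $\set{E}$, the quantity
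  $\E[F\cdot[\set{E}]]-\lambda\,\ell(\pr(\set{E}))$ is maximized by
  $\set{E}^*:=\{F>\lambda\sigma'(p)\}$, and it is zero for $\set{E}=\{X=1\}$.
  Hence
  \begin{align*}
    \E\bigl[F\cdot[\set{E}^*]\bigr]
    \ge\lambda\,\ell\bigl(\pr(\set{E}^*)\bigr)>0,
  \end{align*}
  which forces $0<\pr(\set{E}^*)<1$. Because $\ell\ge\sigma$, the variable
  $Z:=2\,[\set{E}^*]-1$ satisfies $g(Z)\ge\lambda$. It is a non-constant,
  non-decreasing function of $(A,B)$, and the four listed functions are the
  only ones of this kind.
\end{proof}

\begin{theorem}\label{thm:cycle}
  For every $n\ge3$ and every frustrated $\vc\in\sR^n$,
  \begin{align*}
    P(\vc)=W(\vc)-\min\bigl\{2w_1,\ w_1+w_2+w_3-M\bigr\},
  \end{align*}
  where $M$ is given in Proposition~\ref{prop:tau}.
\end{theorem}
\begin{proof}
  We have to show that $\inf_{\vX}\delta(\vX)=D(\vc)$. Since
  $P(\vc)\ge L(\vc)=W(\vc)-2w_1$, the infimum is at most $2w_1$. It is also at
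  most $\tau(\vc)$: apply Example~\ref{ex:blocks} and~\eqref{eq:triangle} to
  the three edges with the smallest $|c_i|$, and note that acute triangles are
  dense in $\Theta$.

  For the converse, call an admissible $\vX$ \emph{bad} if
  $\delta(\vX)<D(\vc)$. We show by induction on $n$ that there is no bad
  vector. Suppose that one exists.

  \emph{Step 1: A bad vector has no rigid edge.} Suppose that edge $i$ is
  rigid. Delete $X_{i+1}$ and join $X_i$ to $X_{i+2}$ by an edge with
  coefficient $\gamma_ic_{i+1}$. This preserves the deficit and the product of
  the signs, and it removes $|c_i|$ from the list $w_1,\ldots,w_n$. If $n\ge4$,
  the removal cannot decrease $D$, because $D$ is non-decreasing in each of
  $w_1,w_2,w_3$. We obtain a bad vector on a shorter cycle, contrary to the
  induction hypothesis. If $n=3$, two edges of opposite signs remain between
  the same two variables. The deficit then has the form $a(1-r)+b(1+r)$ with
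  $a,b\ge w_1$ and $|r|\le1$. It is at least $2w_1$, again a contradiction.

  \emph{Step 2: Reduction to disjoint events.} Let $\vX$ be bad, and write
  $A_i:=\gamma_{i-1}X_{i-1}$ and $B_i:=\gamma_iX_{i+1}$. The two terms of
  $\delta(\vX)$ that involve $X_i$ add up to $a+b-g(X_i)$, where $g$ is as in
  Proposition~\ref{prop:update} with $(A,B)=(A_i,B_i)$ and
  $(a,b)=(|c_{i-1}|,|c_i|)$. All other terms are non-negative and
  $\delta(\vX)<2w_1\le a+b$, so $g(X_i)>0$. We can therefore replace $X_i$ by
  one of $A_i$, $B_i$, $\min(A_i,B_i)$, and $\max(A_i,B_i)$ and still have a
  bad vector. We call this an update at $i$.

  Call edge $i$ \emph{ordered} if $X_i\le\gamma_iX_{i+1}$ or
  $X_i\ge\gamma_iX_{i+1}$. An update at $i$ makes both edges at $i$ ordered and
  affects no other edge. After updates at $1,\ldots,n$ in turn, all edges are
  ordered. If now $X_i$ were between its neighbors, i.e., if
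  $A_i\le X_i\le B_i$ or $B_i\le X_i\le A_i$, then each of the four candidates
  would equal $A_i$ or $B_i$. One more update would give a bad vector with a
  rigid edge, contrary to Step~1.

  Hence, for every $i$, there is a sign $\eps_i$ such that
  $\eps_iX_i\le\eps_iA_i$ and $\eps_iX_i\le\eps_iB_i$. With $Y_i:=\eps_iX_i$
  and $\kappa_i:=\gamma_i\eps_i\eps_{i+1}$, these conditions read
  \begin{align*}
    Y_i\le\kappa_iY_{i+1},\qquad Y_{i+1}\le\kappa_iY_i
    \qquad\text{(for all $i$)}.
  \end{align*}
  If $\kappa_i=1$, then edge $i$ is rigid. So $\kappa_i=-1$ for all $i$, and
  $n$ is odd because $\prod_i\kappa_i=\prod_i\gamma_i=-1$. (For even $n$, this
  is already the desired contradiction.) Write $n=2\nu+1$ and
  $p_i:=\pr(Y_i=1)$. Consecutive events $\{Y_i=1\}$ are disjoint, so at most
  $\nu$ of these events occur together. Therefore
  \begin{align}
    p_i+p_{i+1}\le1\quad\text{(for all $i$)},\qquad\sum_ip_i\le\nu,
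    \label{eq:stable}
  \end{align}
  and by~\eqref{eq:disjoint} the deficit equals
  \begin{align*}
    f(\vp):=\sum_i|c_i|\,\bigl(1-h(p_i)\,h(p_{i+1})\bigr).
  \end{align*}

  \emph{Step 3: Every positive $\vp$ satisfying~\eqref{eq:stable} comes from
  such events.} This is the known description of the stable set polytope of an
  odd cycle~\cite{Chvatal1975}; we include a short argument. We have
  \begin{align*}
    \sum_i(1-p_i-p_{i+1})=1+2\Bigl(\nu-\sum_ip_i\Bigr)\ge\nu-\sum_ip_i.
  \end{align*}
  So there are $d_i\in[0,1-p_i-p_{i+1}]$ with $\sum_i(p_i+d_i)=\nu$. Place
  half-open arcs of lengths $p_1,d_1,\ldots,p_n,d_n$ one after the other on a
  circle of circumference one. The sequence closes up because $\nu$ is an
  integer. The arcs of lengths $p_i$ and $p_{i+1}$ are disjoint because
  $p_i+d_i+p_{i+1}\le1$. Draw one uniform point on the circle, let $Y_i=1$ if
  it lies in the arc of length $p_i$ and $Y_i=-1$ otherwise, and set
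  $X_i:=\eps_iY_i$. This vector is admissible and has deficit $f(\vp)$.

  \emph{Step 4: Minimizing $f$.} Let $\eta:=\min\{1/4,p_1,\ldots,p_n\}$ for the
  vector $\vp$ found in Step~2. Let $\vp^*$ minimize $f$ on the set of all
  vectors that satisfy~\eqref{eq:stable} and have entries at least $\eta$. This
  set is a compact subset of $(0,1)^n$ and contains $\vp$. By Step~3, $\vp^*$
  is realized by a bad vector. By Step~1, we then have $p_i^*+p_{i+1}^*<1$ for
  all $i$. Because $f$ is strictly decreasing in each coordinate, it follows
  that $\sum_ip_i^*=\nu$.

  If $n=3$, then $\vp^*$ is a PMF, and~\eqref{eq:triangle} gives
  $f(\vp^*)\ge\tau(\vc)\ge D(\vc)$, a contradiction.

  If $n\ge5$, then there are two distinct non-adjacent vertices $i$ and $j$
  with $p_i^*,p_j^*>1/4$. Otherwise, all entries above $1/4$ would belong to
  the endpoints of one edge, and we would have
  $\sum_kp_k^*\le1+(n-2)/4<\nu$. Replace $(p_i^*,p_j^*)$ by
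  $(p_i^*+t,p_j^*-t)$, which is feasible for all small $|t|$. As $i$ and $j$
  are non-adjacent, $f$ takes the form
  \begin{align*}
    \text{const}-\alpha\,h(p_i^*+t)-\beta\,h(p_j^*-t),
    \qquad\alpha,\beta>0.
  \end{align*}
  This is strictly concave near $t=0$, since
  \begin{align*}
    h''(p)=h(p)\cdot\frac{4p-1}{4p^2(1-p)^2}>0\quad\text{for $p>1/4$}.
  \end{align*}
  So $t=0$ is not a minimizer, a contradiction.
\end{proof}

\begin{example}
  Consider the weighted CHSH coefficients $\vc=(\alpha,\alpha,1,-1)$ with
  $\alpha\ge1$. The linear expression has classical bound $2\alpha$ and quantum
  bound $2\sqrt{1+\alpha^2}$~\cite{Acin2012}. Theorem~\ref{thm:cycle} gives
  \begin{align*}
    P(\vc)=2\alpha+\frac1{2\alpha},
  \end{align*}
  which equals $5/2$ for $\alpha=1$.
\end{example}

\begin{corollary}\label{cor:hull}
  The closed convex hull of the vectors $\bigl(\corr(X_i,X_{i+1})\bigr)_i$,
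  with $\vX$ admissible, is the convex hull of the following vectors:
  \begin{enumerate}
  \item the vectors in $\{\pm1\}^n$ whose entries have product $+1$;
  \item the vectors $(\gamma_ir_i)_i$, where the signs $\gamma_i$ have product
    $-1$, three of the $r_i$ equal $\cos\theta_1$, $\cos\theta_2$,
    $\cos\theta_3$ for some $\bm\theta\in\Theta$, and the other $r_i$ equal
    $1$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The listed vectors form a compact set. Each of them is a limit of PCC
  vectors, by the proof of the lower bound in Theorem~\ref{thm:general} and by
  Example~\ref{ex:blocks}. For every $\vc\in\sR^n$, one of them has inner
  product $P(\vc)$ with $\vc$. This is clear if $\prod_ic_i\ge0$, and follows
  from Theorem~\ref{thm:cycle} otherwise. The two compact convex sets thus have
  the same support function.
\end{proof}

\section{Quantum-Probability Normal Factor Graphs (Q-NFGs)}
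\label{sec:quantum}

Let $n\ge4$ be even. We consider two qubits in a state $\rho$ and observables
$O_1,\ldots,O_n$ with outcomes $\pm1$ and positive variances. The observable
$O_i$ acts on the first qubit if $i$ is odd and on the second qubit if $i$ is
even. For $n=4$, this is the system described by the Q-NFG $\mathsf{N}_4$
of~\cite{Huang2021}, up to local changes of basis. Each edge of the cycle has a
pairwise PMF, so signed PCCs and the deficit are defined as before.

We use two known facts.
\begin{itemize}
\item The PCCs are inner products of unit vectors
  $z_1,\ldots,z_n$~\cite{Landau1988,Pozsgay2017}. Indeed, one can take the
  standardized observables with the positive semidefinite form
  $\mathrm{Re}\,\mathrm{Tr}(\rho\,OO')$.

\item The state $(|00\rangle+|11\rangle)/\sqrt2$ and the Pauli observables
  $\cos(\phi_i)\sigma_z+\sin(\phi_i)\sigma_x$ give uniform outcomes and the
  PCCs $\cos(\phi_i-\phi_{i+1})$. After relabeling outcomes, this realizes the
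  signed PCCs $r_i=\cos\theta_i$ for any frustrated $\vc$ and any
  $\theta_1,\ldots,\theta_n\ge0$ with sum $\pi$.
\end{itemize}
For unit coefficients, equal angles give the familiar value
$n\cos(\pi/n)$~\cite{Wehner2006}. Its deficit tends to zero as $n$ grows,
whereas the classical deficit is at least $3/2$ by Corollary~\ref{cor:chain}.
For general coefficients, we obtain the following criterion.

\begin{proposition}\label{prop:quantum}
  Let $n\ge4$ be even and let $\vc$ be frustrated. A two-qubit system can
  exceed $P(\vc)$ if and only if
  \begin{align*}
    \frac1{w_1}<H:=\sum_{k=2}^n\frac1{w_k}.
  \end{align*}
\end{proposition}
\begin{proof}
  Suppose that $1/w_1<H$. Assign the angle $\pi-t$ to the edge of weight $w_1$
  and the angle $t/(Hw_k)$ to the edge of weight $w_k$, $k\ge2$. The deficit is
  \begin{align*}
    2w_1-\tfrac12\,(w_1-1/H)\,t^2+O(t^4),
  \end{align*}
  which is below $2w_1$ for small $t>0$. Alternatively, assign a minimizer
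  $\bm\theta\in\Theta$ from the definition of $\tau(\vc)$ to the edges of
  weights $w_1,w_2,w_3$, and move an angle $t$ from some $\theta_k>0$ to a
  fourth edge. The deficit is $\tau(\vc)-t\,w_k\sin\theta_k+O(t^2)$, which is
  below $\tau(\vc)$ for small $t>0$. The better of the two choices has a
  deficit below $D(\vc)$.

  Suppose that $1/w_1\ge H$. After shifting indices and relabeling outcomes, we
  may assume that $c_n=-w_1$ and that $c_i>0$ for $i<n$. By the triangle and
  Cauchy--Schwarz inequalities, twice the deficit satisfies
  \begin{align*}
    &\sum_{i<n}c_i\|z_i-z_{i+1}\|^2+w_1\|z_1+z_n\|^2\\
    &\qquad\ge\frac1H\,\|z_1-z_n\|^2+w_1\|z_1+z_n\|^2\ge4w_1.
  \end{align*}
  So the deficit is at least $2w_1\ge D(\vc)$.
\end{proof}

The second half of this proof also applies to the linear correlators, which are
inner products of unit vectors as well. Hence, on an even cycle, whenever two
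qubits can violate the linear bound $L(\vc)$, they can also violate the
PCC-based bound $P(\vc)$.

\end{document}
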